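# Explicit nonperturbative bounds for real scalar phase transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a thermal phase transition is driven by one real scalar field, its latent heat is proportional to the jump of the order parameter in a three-dimensional effective theory. So far, numerical values for this jump have come from lattice simulations, or from loop expansions without a remainder bound. We prove upper and lower bounds on it in the continuum and infinite-volume limits. They are elementary functions of the $\overline{\rm MS}$ parameters, they hold at every coupling, and their ratio tends to one for strong transitions. We also confine the endpoint of the first-order line to an explicit interval. In particular, a tree-level barrier at any renormalisation scale above $0.57\lambda_3$ guarantees a first-order transition, which covers all six parameter points simulated by Gould. The main tool is an exact random-walk identity comparing the ordered phase with a massive symmetric theory.

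## 1 Introduction

A first-order phase transition in the early universe could leave an observable background of gravitational waves. To predict it, one must know that the transition is first order and how much latent heat it releases. Both depend on light bosonic modes, whose interactions are enhanced at high temperature.

Dimensional reduction [1] isolates these modes. If the only light field is a real scalar, the effective theory is

$$
\mathscr L_3=\tfrac12(\partial_i\phi_3)^2+\sigma_3\phi_3+\tfrac12m_3^2\phi_3^2+\tfrac1{3!}g_3\phi_3^3+\tfrac1{4!}\lambda_3\phi_3^4 . \tag{1.1}
$$

A shift of the field removes the cubic term. It leaves a linear coefficient $\tilde\sigma_3$ and a mass parameter $r=m_3^2-g_3^2/(2\lambda_3)$. Gould [2] located the transition at $\tilde\sigma_3=0$ and showed that the latent heat is $T\,|\partial\tilde\sigma_3/\partial\log T|\,\Delta\langle\bar\phi_3\rangle$. He computed the jump $\Delta\langle\bar\phi_3\rangle$ to three loops and measured it on the lattice at six parameter points. The endpoint $r_*$ of the first-order line was taken from simulations [3].

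Higher-order estimates exist for the ordered phase [4] and for $r_*$ [5]. Comparisons of perturbation theory with the lattice have also been extended to gauge-Higgs theories and to bubble nucleation [6]. These calculations can be very precise, but their errors are estimated, by resummation or extrapolation, and not bounded.

On the rigorous side, Fröhlich, Simon and Spencer [7] proved that the continuum theory breaks its symmetry for sufficiently negative $r$. Chandra, Gunaratnam and Weber [8] showed that the average field then stays outside any fixed fraction of the interval between the classical minima, with overwhelming probability. The symmetric phase was controlled at large $r$ by Brydges, Fröhlich and Sokal [9], and has recently been studied down to the critical mass [10]. The thresholds in these theorems have no stated numerical values, so they do not decide the order of the transition in a given model. Certified numerical bounds exist for the critical point of the lattice Ising model [7, 11]. We know of none for the continuum theory (1.1).

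In this article we supply such bounds. Let $v_0$ be the position of the tree-level minimum and $\alpha_3=\sqrt{\lambda_3}/(4\pi v_0)$ the loop-expansion parameter of Ref. [2], both at the scale $\mu_3=\lambda_3/(8\pi)$. One consequence of our main theorem is that, for all $\alpha_3\le0.6$,

$$
1-\alpha_3^2\left(\log\frac{12}{\alpha_3^2}+\frac54\right)\;\le\;\left(\frac{\Delta\langle\bar\phi_3\rangle}{2v_0}\right)^2\;\le\;\frac{2+3\alpha_3}{2-3\alpha_3}. \tag{1.2}
$$

Another is that

$$
r_*(\mu_3)=\frac{\lambda_3^2}{96\pi^2}\left[\log\frac{\mu_3}{\lambda_3}+C_*\right],\qquad 0.56\le C_*\le4.99 . \tag{1.3}
$$

The proof has four steps:

- (I) Choose a massive, symmetric reference theory with the same quartic coupling, and control it by skeleton inequalities. All ultraviolet divergences are dealt with here.
- (II) Write the field condensate exactly as a sum over the random walks of the reference theory.
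- (III) Bound how much a walk depletes the condensate around its endpoint.
- (IV) Combine these into algebraic inequalities for the condensate.

Sec. 2 fixes the lattice formulation and lists the known inequalities we use. Sec. 3 states the theorem and deduces Eqs. (1.2) and (1.3). Step (I) is carried out in Sec. 4, and Steps (II) to (IV) in Sec. 5. In Sec. 6 we compare with the lattice data. We study only the effective theory, and do not address the accuracy of the matching to four dimensions.

## 2 Lattice formulation

### 2.1 Lattice-continuum relations

We write $\phi$ for the shifted field, and set

$$
u=\frac{\lambda_3}{6},\qquad h=-\tilde\sigma_3,\qquad \ell=\frac{u}{4\pi},\qquad \mu_0=3\ell=\frac{\lambda_3}{8\pi}.
$$

The lattice is a periodic cube with side $L$ and spacing $a$. We use $\int_x=a^3\sum_x$ and $\delta(x)=a^{-3}\mathbf 1_{x=0}$, and $*$ denotes convolution. The nearest-neighbour Laplacian is $\nabla^2$, with Fourier symbol $-\hat p^2$. The action is

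$$
\mathcal S=\int_x\left[\tfrac12\phi(-\nabla^2)\phi+\tfrac12r_b\phi^2+\tfrac14u\phi^4-h\phi\right].
$$

The bare mass is related to the $\overline{\rm MS}$ mass by [12, 2]

$$
r_b=r(\mu_3)-\frac{3u\Sigma}{4\pi a}+6\ell^2\left[\log\frac{6}{a\mu_3}+\zeta\right], \tag{2.1}
$$

where $\Sigma$ and $\zeta$ are the usual lattice constants (see Appendix A). Hence $dr/d\log\mu_3=6\ell^2$.

For $h>0$, let $M=\langle\phi_0\rangle$ and $G(x)=\langle\phi_0;\phi_x\rangle$, where a semicolon denotes a connected correlator. We send $a\to0$, $L\to\infty$ and $h\to0^+$ along any sequence with $hL^3\to\infty$. The jump $\Delta\langle\bar\phi_3\rangle$ means twice any limit point of $M$. By a diagonal argument, this includes every iterated limit in which $L\to\infty$ precedes $h\to0$. We therefore need not assume that the limits exist or commute.

Our dimensionless variables are

$$
R=-\frac{r(\mu_0)}{\ell^2},\qquad W=\lim\frac{uM^2}{\ell^2}=\frac{24\pi^2}{\lambda_3}\,\Delta\langle\bar\phi_3\rangle^2 . \tag{2.2}
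$$

For $R>0$ we have $R=6/\alpha_3^2$ and $W/R=(\Delta\langle\bar\phi_3\rangle/2v_0)^2$. The tree-level result is $W=R$.

### 2.2 Correlation inequalities

The first two facts below hold for arbitrary site-dependent masses and site-dependent fields $h_x\ge0$ [13].

**Griffiths.** Moments of $\phi$ are nonnegative. They increase with each $h_x$ and decrease with each mass parameter. Connected correlators of two monomials are nonnegative.

**GHS.** One has $\langle\phi_x;\phi_{x'};\phi_v\rangle\le0$. Thus $\langle\phi_x;\phi_{x'}\rangle$ decreases with the fields, and

$$
0\le\langle\phi_x;\phi_v^2\rangle\le2\langle\phi_v\rangle\langle\phi_x;\phi_v\rangle . \tag{2.3}
$$

For constant parameters, $M$ is concave in $h\ge0$, so $\hat G(0)\le M/h$.

The other two facts require constant parameters.

**Infrared bound.** We use the bound of Ref. [7] in the massive form suggested by the Källén–Lehmann representation,

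$$
0\le\hat G(p)\le\frac1{\hat p^2+1/\hat G(0)} . \tag{2.4}
$$

A proof on the finite lattice is given in Appendix B.

**Skeleton inequalities** [9]. At $h=0$, let $S$ and $S_4$ be the two-point and connected four-point functions. For any bare mass,

$$
\begin{aligned}
0&\le S_4(x_1,\dots,x_4)+6u\int_v\prod_{i=1}^4S(x_i-v)\\
&\le18u^2\int_{v,v'}\Big[S(x_1-v)S(x_2-v)S(v-v')^2S(v'-x_3)S(v'-x_4)+\text{2 other channels}\Big].
\end{aligned} \tag{2.5}
$$

## 3 Phase diagram

### 3.1 Bounds on the jump

The bounds contain a free parameter $y$, which is the loop-expansion parameter of the reference theory. Define

$$
q=\frac12\sum_{n\ge1}\frac{(1-3^{-n})^2}{n^2}=0.51343\ldots
$$

and

$$
\begin{aligned}
U(y)&=\frac3y+6\log y+3+\frac{9y\log\frac43+81qy^2}{1-3y^2},\\
c(y)&=\frac1{(1+y)^3}-\frac{3y}{2(1+y)},\\
X(y)&=R+6\log y-54qy-\frac{3y}{1-y}.
\end{aligned}
$$

Note that $c(y)>0$ for $0<y<\frac13$.

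**Theorem.** *Let $R$ be real and $0<y<\frac13$.*

*(i) The jump obeys*

$$
W\le\frac{\max\{R+U(y),\,0\}}{c(y)} . \tag{3.1}
$$

*If $R+U(y)<0$, the susceptibility at $h=0$ also stays bounded as $a\to0$ and $L\to\infty$.*

*(ii) If $X=X(y)$ satisfies $0<X<1/(4y^2)$, then*

$$
W\ge(1-y)X\left[\frac{1+2y}{1-y}+y^2X+\frac{8y}{1-4y^2X}\right]^{-1}. \tag{3.2}
$$

### 3.2 Order of the transition

We have $X(0.19)=R-15.935\ldots$, and $M$ increases with $R$. The jump is therefore strictly positive for all $R\ge15.94$.

Also $U(0.23)=10.548\ldots$. For $R\le-10.55$ there is thus no jump, and the susceptibility is finite.

It follows that

$$
-15.94\,\ell^2\le r_*(\mu_0)\le10.55\,\ell^2 , \tag{3.3}
$$

whether $r_*$ is defined by the onset of the jump or by the divergence of the susceptibility. Running to a general scale gives Eq. (1.3).

If $r(\mu_3)\le0$, then $R\ge6\log(\mu_3/\mu_0)$. This yields a simple criterion. *The transition is first order whenever, at $\tilde\sigma_3=0$,*

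$$
m_3^2(\mu_3)\le\frac{g_3^2}{2\lambda_3}\quad\text{for some }\mu_3\ge0.57\lambda_3 . \tag{3.4}
$$

### 3.3 Strong transitions

We now derive Eq. (1.2). Let $\alpha_3\le0.6$, so that $R\ge50/3$.

For the upper bound, take $y=\alpha_3/3\le0.2$. The function $U(y)-3/y$ is increasing and is negative at $y=0.2$. Also $c(y)\ge1-\frac92y$. Eq. (3.1) then gives $W/R\le(1+\frac32\alpha_3)/(1-\frac32\alpha_3)$.

For the lower bound, take $y=1/(2R)\le0.03$. Then

$$
R-6\log(2R)-1\le X\le R-1 .
$$

If $X\le0$, the left side of Eq. (1.2) is negative and there is nothing to prove. Otherwise $y^2X\le y/2$, so the bracket in Eq. (3.2) is at most $1+\frac{23}{2}y/(1-2y)$. Hence

$$
W\ge X\left[1-\frac{25y}{2(1-2y)}\right]=X-\frac{25}{4}\,\frac{X}{R-1}\ge R-6\log(2R)-\frac{15}{2}.
$$

Dividing by $R$ completes the derivation.

## 4 The reference theory

Fix $y\in(0,\frac13)$ and set $m=\ell/y$. The reference theory has $h=0$ and bare mass $r_b'=r_b+K$. Its expectation values are primed, and $S$ is its two-point function. We choose $K$ so that

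$$
\chi\equiv\int_xS(x)=\frac1{m^2}.
$$

This is possible because, on a finite lattice, $\chi$ falls continuously from $\infty$ to $0$ as $K$ increases.

**Lemma 1.** *As $a\to0$ and $L\to\infty$,*

$$
R+\frac3y+6\log y+3-54qy-o(1)\le\frac{K-m^2}{\ell^2}\le R+U(y)+o(1). \tag{4.1}
$$

The proof follows the strategy of Ref. [9]. Using Eq. (2.4) at the exact susceptibility replaces the continuity argument used there, and keeps the constants small.

*Proof.* Let $D=(-\nabla^2+m^2)^{-1}$ and $B=\int D^2$. Eq. (2.4) gives $0\le\hat S\le\hat D$. The difference $N=D-S$ thus has a nonnegative Fourier transform, and $|N(x)|\le\eta\equiv N(0)$.

The integral of a product of functions with nonnegative Fourier transforms is nonnegative, and it increases with each transform. Apply this to $D^3-S^3=N(D^2+DS+S^2)$. With $\gamma=\int(D^3-S^3)$, we obtain

$$
0\le\gamma\le3\eta B,\qquad \int(D^3-S^3)(D*D)\le3\eta\int D^2\,(D*D). \tag{4.2}
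$$

Next, insert Eq. (2.5) into the Schwinger–Dyson equation for $S$. This gives

$$
\big(-\nabla^2+r_b'+3uS(0)\big)S=\delta+6u^2\,S^3*S-\rho,\qquad 0\le\rho\le54u^3\,Q*S, \tag{4.3}
$$

where $Q=S\,(S^2*S^2)$. Define $\theta=m^2\int\rho$. Then

$$
0\le\theta\le54u^3\int Q\le\bar\theta\equiv54u^3\int D\,(D^2*D^2).
$$

Integrating Eq. (4.3) over the lattice yields

$$
m^2=r_b'+3uS(0)-6u^2\int S^3+\theta . \tag{4.4}
$$

Substitute Eq. (2.1) at $\mu_3=\mu_0$, and use the integrals of Appendix A with $\mu_0/(3m)=y$. The divergences cancel, leaving

$$
K-m^2=\ell^2\Big(R+\frac3y+6\log y+3\Big)+3u\eta-6u^2\gamma-\theta+o(1). \tag{4.5}
$$

Since $6uB\to3y<1$, Eq. (4.2) shows that eventually $3u\eta-6u^2\gamma\ge0$. As $\bar\theta\to54qy\ell^2$, the lower bound follows.

For the upper bound we must estimate $\eta$. Eliminate $r_b'$ between Eqs. (4.3) and (4.4), convolve with $D$, and evaluate at the origin. With $J=D*S$,

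$$
\eta=6u^2\int_xS(x)^3\,[J(0)-J(x)]+\int D\rho-\theta J(0).
$$

In momentum space one sees that $J(x)\le J(0)\le B$, and that $J(0)-J(x)\le B-(D*D)(x)$. In particular $\int D\rho\le54u^3\int QJ\le\bar\theta B$. Using Eq. (4.2) to replace $S^3$ by $D^3$, we find

$$
\eta\le6u^2\int D^3\,(B-D*D)+18u^2\eta\int D^2\,(D*D)+\bar\theta B .
$$

By Appendix A, the coefficient of $\eta$ on the right tends to $3y^2$, and

$$
\frac{3u\eta}{\ell^2}\le\frac{9y\log\frac43+81qy^2}{1-3y^2}+o(1).
$$

Inserting this in Eq. (4.5), and dropping $-6u^2\gamma-\theta\le0$, proves the upper bound. ∎

## 5 Phase transition from random walks

### 5.1 An exact comparison

We use the random-walk representation of Brydges, Fröhlich and Spencer, in continuous time [14]. Our modification is to expand the correlators of one theory in the walks of another.

For a lattice function $t\ge0$, a subscript $t$ means that $2ut_x$ is added to the bare mass at each site. This defines $M_t(x)$ and $G_t(x,x')$ in the physical theory, and $S_t(x,x')$ in the reference theory. By Griffiths,

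$$
M_t(x)\le M,\qquad S_t(x,x')\le S(x-x').
$$

We also define the ultraviolet-subtracted condensate

$$
H_t(x)=\langle\phi_x^2\rangle_t-\langle\phi_x^2\rangle'_t ,
$$

which is nonnegative when $K\ge0$.

Let $\omega_\tau$ be the random walk with generator $\nabla^2$, and let $E_x$ be its expectation when started at $x$. Its local time is $t^\tau_v=\int_0^\tau\delta(\omega_{\tau'}-v)\,d\tau'$. Introduce the weight

$$
z(t)=e^{-\int(r_b't+ut^2)}\,\big\langle e^{-u\int t\phi^2}\big\rangle'
$$

and the positive path sum

$$
\mathcal P_{x,t}[F]=\int_0^\infty d\tau\;E_x\left[\frac{z(t+t^\tau)}{z(t)}\,F(\omega_\tau,\,t+t^\tau)\right]. \tag{5.1}
$$

Inside a path sum we always call the arguments of $F$ by the names $(v,s)$. Since $\int(t^\tau)^2\ge\tau^2/L^3$, the ratio of weights is at most $\exp(|r_b'|\tau-u\tau^2/L^3)$. All the path sums below therefore converge absolutely.

**Lemma 2.** *Let $\mathcal O$ be $1$ or $\phi_{x'}$. For any $K$ and any fields $h_v\ge0$,*

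$$
\langle\phi_x\mathcal O\rangle_t=\mathcal P_{x,t}\left[\Big\langle h_v\mathcal O+\frac{\delta\mathcal O}{\delta\phi_v}\Big\rangle_s+\big(K-uH_s(v)\big)\langle\phi_v\mathcal O\rangle_s\right]. \tag{5.2}
$$

*Proof.* The process $(\omega_\tau,t+t^\tau)$ is Markov, with generator $\nabla_v^2+\delta/\delta s_v$. Applying this to $z(s)F(v,s)$ gives $z\,\mathcal AF$, where

$$
\mathcal AF=\nabla^2_vF+\frac{\delta F}{\delta s_v}-\big(r_b'+2us_v+u\langle\phi_v^2\rangle_s'\big)F .
$$

Take $F=\langle\phi_v\mathcal O\rangle_s$, which is bounded by Griffiths. Integrating over $\tau$ gives $F(x,t)=-\mathcal P_{x,t}[\mathcal AF]$, since the weight vanishes as $\tau\to\infty$.

The Schwinger–Dyson equation and direct differentiation give

$$
\begin{aligned}
\nabla_v^2F&=(r_b+2us_v)F+u\langle\phi_v^3\mathcal O\rangle_s-\Big\langle h_v\mathcal O+\frac{\delta\mathcal O}{\delta\phi_v}\Big\rangle_s,\\
\frac{\delta F}{\delta s_v}&=-u\langle\phi_v^3\mathcal O\rangle_s+u\langle\phi_v^2\rangle_sF .
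\end{aligned}
$$

The cubic terms cancel in $\mathcal AF$, and so do the terms $2us_vF$. What remains is Eq. (5.2). ∎

Setting $K=h=0$ and $\mathcal O=\phi_{x'}$ recovers the standard representation

$$
\mathcal P_{x,t}[f(v)]=\int_vS_t(x,v)f(v). \tag{5.3}
$$

In particular, $\mathsf E[F]\equiv\mathcal P_{0,0}[F]/\chi$ is a probability average. For $\mathcal O=1$ and constant $h$, Lemma 2 becomes

$$
m^2M=h+\mathsf E\big[(K-uH_s(v))\,M_s(v)\big]. \tag{5.4}
$$

This exact equation of state contains no counterterms.

### 5.2 Depletion of the condensate

The local time of the walk acts as an extra mass, so it reduces $M_s$ below $M$. We measure the reduction at displacement $x$ from the endpoint by

$$
d(x)=1-\frac{\mathsf E[M_s(v+x)]}{M}\in[0,1],\qquad n=1-d(0).
$$

**Lemma 3.**

$$
d(x)\le\frac{2u}{M}\,\mathsf E\left[M_s(v)\int_{x'}S(x')\,G_s(v,\,v+x+x')\right]. \tag{5.5}
$$

*Proof.* Switch on the local time in the order in which the walk generates it. By Eq. (2.3), for any site $v'$,

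$$
M-M_{t^\tau}(v')=u\int_0^\tau d\tau'\,\langle\phi_{v'};\phi^2_{\omega_{\tau'}}\rangle_{t^{\tau'}}\le2u\int_0^\tau d\tau'\,M_{t^{\tau'}}(\omega_{\tau'})\,G_{t^{\tau'}}(\omega_{\tau'},v').
$$

Put $v'=\omega_\tau+x$, multiply by $z(t^\tau)$, and sum over walks. Split each walk at time $\tau'$ using the Markov property. By Eq. (5.3), the later part sums to $S_{t^{\tau'}}$, which is at most $S$. The earlier part gives $\chi\,\mathsf E$, and dividing by $\chi M$ proves the claim. ∎

Because the factor $M_s(v)$ is retained, this bound resums the bubble diagram. A similar resummation occurs in the Aizenman–Graham inequality [15].

### 5.3 The upper bound

First consider the theory with bare mass $r_b'$ and a field $h'>0$. Lemmas 2 and 3 apply to it with $K=0$. Until Eq. (5.7), the symbols $M$, $G$, $H$ and $n$ refer to this theory.

GHS gives $G_s\le S_s\le S$. Consequently

$$
0\le H_s(v)=M_s(v)^2+G_s(v,v)-S_s(v,v)\le M^2 .
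$$

Differentiate Eq. (5.2), with $\mathcal O=1$, with respect to the field at $x'$. The weights do not depend on the field, so

$$
G_t(x,x')=S_t(x,x')-u\,\mathcal P_{x,t}\big[H_s(v)\,G_s(v,x')+M_s(v)\langle\phi_v^2;\phi_{x'}\rangle_s\big].
$$

By Eq. (2.3), the bracket is at most $3M^2S(v-x')$. Set $x'=x$ and $b=uB$. Since $\int S^2\le B$, we obtain

$$
H_t(x)\ge M_t(x)^2-3bM^2 . \tag{5.6}
$$

Lemma 3 gives $1-n\le2bn$, that is, $n\ge1/(1+2b)$. Eqs. (5.4) and (5.6), with Jensen's inequality, give

$$
h'=m^2M+u\,\mathsf E[H_s(v)M_s(v)]\ge m^2M+uM^3(n^3-3bn).
$$

Now $b\to y/2<\frac16$, and $n^3-3bn$ is increasing for $n\ge1/(1+2b)$. Therefore

$$
h'\ge m^2M+c(2b)\,uM^3 . \tag{5.7}
$$

We transfer this to the physical theory by the standard mean-field consequence of GHS (compare Ref. [16]). Suppose $K\ge0$, and let $M$ again be the physical condensate. Let $M(\kappa)$ be the condensate at bare mass $r_b+\kappa$ and field $h+\kappa M$. By Eq. (2.3),

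$$
\frac{dM(\kappa)}{d\kappa}\ge\big(M-M(\kappa)\big)\,\hat G_\kappa(0),\qquad M(0)=M,
$$

where $G_\kappa$ is the connected two-point function at those parameters. Hence $M(K)\ge M$. The right side of Eq. (5.7) increases with the condensate, so

$$
h+(K-m^2)M\ge c(2b)\,uM^3 . \tag{5.8}
$$

If instead $K<0$, Griffiths and GHS give $M\le h/m^2$.

In both cases $M$ stays bounded, and Lemma 1 yields Eq. (3.1). If $R+U(y)<0$, then $m^2-K$ is eventually bounded below by a positive constant. The same inequalities then bound $M/h$ uniformly. This proves part (i).

### 5.4 The lower bound

Assume $X>0$. Lemma 1 can be rewritten as

$$
K\chi\ge k-o(1),\qquad k=\frac{1+2y}{1-y}+y^2X>1, \tag{5.9}
$$

so eventually $K>0$. Define

$$
w=u\chi M^2,\qquad y_1=u\int SG .
$$

By Eq. (2.4), and since $\hat G(0)\le M/h$,

$$
y_1\le\frac{u}{L^3}\sum_{p\ne0}\frac{1}{\hat p^2(\hat p^2+m^2)}+\frac{u\chi M}{hL^3}=y+o(1). \tag{5.10}
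$$

We need no other information about the fluctuations of the ordered phase. In particular, we do not assume that it has a mass gap.

*The subtracted condensate.* Apply Lemma 2 with $\mathcal O=\phi_x$. The term $\delta\mathcal O/\delta\phi_v$ produces $S_t(x,x)$. Drop the term containing $H_s\ge0$, and use Griffiths in the form

$$
\langle\phi_v\phi_x\rangle_s\le M^2+G(v-x). \tag{5.11}
$$

With Eq. (5.3), this gives a bound which is uniform in $t$ and $x$:

$$
uH_t(x)\le K(w+y_1)+uh\chi M . \tag{5.12}
$$

*The depletion.* Eq. (5.11), together with $0\le M_s\le M$, also gives

$$
G_s(v,v')\le G(v'-v)+M\big(M-M_s(v)\big)+M\big(M-M_s(v')\big).
$$

Insert this in Lemma 3. In the first term, use $\int_{x'}S(x')G(x+x')\le\int SG$, which holds because $\hat S,\hat G\ge0$. In the other two, bound the prefactor $M_s(v)$ by $M$. The result is

$$
d(x)\le2y_1n+4w\max_{x'}d(x').
$$

For $w<\frac14$, maximising over $x$ gives $1-n\le2y_1n/(1-4w)$. Equivalently,

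$$
\frac1n\le1+\frac{2y_1}{1-4w}. \tag{5.13}
$$

*The equation of state.* Eqs. (5.4) and (5.12) imply

$$
1\ge\chi\big[K(1-w-y_1)-uh\chi M\big]\,n .
$$

We now pass to the limit, where $w=y^2W$. If $w<\frac14$, Eqs. (5.9), (5.10) and (5.13) give

$$
k\,(1-y-w)\le1+\frac{2y}{1-4w}.
$$

Using the definition of $k$, this rearranges to

$$
(1-y)\,y^2X\le w\left[k+\frac{8y}{1-4w}\right]. \tag{5.14}
$$

If $w\ge y^2X$, then $W\ge X$, which is stronger than Eq. (3.2). Otherwise $w<y^2X<\frac14$, so Eq. (5.14) applies. Replacing $w$ by $y^2X$ inside its bracket gives Eq. (3.2). This proves part (ii). ∎

## 6 Discussion

We have bounded the jump of the order parameter, and hence the latent heat, for any model described by Eq. (1.1). To apply the result, one runs $r$ to the scale $\lambda_3/(8\pi)$ at the critical temperature and evaluates two elementary functions.

Table 1 does this for the parameter points of Ref. [2]. These have $\sigma_3=0$ and $r=-g_3^2/(6\lambda_3)$ at $\mu_3=1.066496\lambda_3$, so that $R=96\pi^2g_3^2/\lambda_3^3+19.731$. All six satisfy criterion (3.4). Their first-order character in the continuum is therefore proved, including at the points where unimproved perturbation theory fails.

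| $g_3/\lambda_3^{3/2}$ | $R$ | Lower bound ($y$) | Lattice [2] | Upper bound ($y$) |
|---|---|---|---|---|
| −1.2 | 1384.1 | 2.37 (0.00035) | 2.533 | 2.65 (0.02) |
| −0.6 | 360.8 | 1.15 (0.0014) | 1.341 | 1.46 (0.04) |
| −0.3 | 105.0 | 0.53 (0.006) | 0.755 | 0.89 (0.06) |
| −0.15 | 41.05 | 0.23 (0.025) | 0.482 | 0.65 (0.09) |
| −0.075 | 25.06 | 0.11 (0.07) | 0.376 | 0.56 (0.1) |
| −0.0375 | 21.06 | 0.08 (0.1) | 0.343 | 0.54 (0.1) |

*Table 1. Bounds on $\Delta\langle\bar\phi_3\rangle/\sqrt{\lambda_3}$ from Eqs. (3.1) and (3.2), rounded outwards. The value of $y$ used is in parentheses.*

Every published lattice value lies inside its interval. The Monte-Carlo determination of the endpoint [3] corresponds to $C_*\approx2.54$, near the middle of the interval (1.3).

The bounds are tightest for strong transitions, which matter most for gravitational waves. At the strongest simulated point, both lie within 7% of the lattice value. At $\alpha_3=0.02$, well beyond the simulated range, Eq. (1.2) gives $0.997\le\Delta\langle\bar\phi_3\rangle/(2v_0)\le1.031$.

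The gain over earlier work is in certainty and in coverage of all couplings. Where simulations exist, their quoted errors are much smaller than our intervals. Our bounds also do not fix the one-loop coefficient. Perturbation theory gives $\Delta\langle\bar\phi_3\rangle/v_0=2+\sqrt3\,\alpha_3+\dots$ [2], whereas we confine that coefficient to $[0,3]$. On the lower side, the loss comes from Eq. (5.10), which treats the fluctuations of the ordered phase as massless. A quantitative massive version of that one estimate would restore the one-loop term to the lower bound.

## Appendix A Loop integrals

Here $m>0$ is fixed, while $a\to0$ and $L\to\infty$. The two divergent sums are known [12], and they define $\Sigma$ and $\zeta$:

$$
D(0)=\frac{\Sigma}{4\pi a}-\frac m{4\pi}+o(1),\qquad
\int D^3=\frac1{16\pi^2}\left[\log\frac{6}{3am}+\frac12+\zeta\right]+o(1).
$$

Finite-volume corrections vanish uniformly in $a$, because $D$ is the periodisation of an exponentially decaying propagator.

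The other sums converge to their continuum values by dominated convergence. For this one uses $\hat p^2\ge4p^2/\pi^2$ and the standard bounds

$$
D(x)\le\frac{C_1e^{-C_2|x|}}{|x|+a},\qquad 0\le B-(D*D)(x)\le C_1|x|,
$$

with positive constants independent of $a$ and $L$. In the continuum, $D=e^{-m|x|}/(4\pi|x|)$ and $D*D=e^{-m|x|}/(8\pi m)$. Radial integration gives

$$
B\to\frac1{8\pi m},\qquad \frac1{L^3}\sum_{p\neq0}\frac{1}{\hat p^2(\hat p^2+m^2)}\to\frac1{4\pi m},
$$

$$
\int D^2\,(D*D)\to\frac1{96\pi^2m^2},\qquad \int D^3\,(B-D*D)\to\frac{\log\frac43}{128\pi^3m}.
$$

The Fourier transform of $D^2$ is $\arctan(p/2m)/(4\pi p)$. Substituting $p=m\tan\vartheta$, we find

$$
\int D\,(D^2*D^2)\to\frac1{64\pi^3m}\cdot\frac2\pi\int_0^{\pi/2}\arctan^2\big(\tfrac12\tan\vartheta\big)\,d\vartheta=\frac{q}{64\pi^3m}.
$$

The last equality is Parseval's identity for the series

$$
\arctan\big(\tfrac12\tan\vartheta\big)=\sum_{n\ge1}(-1)^{n+1}\,\frac{1-3^{-n}}{n}\,\sin2n\vartheta .
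$$

## Appendix B The infrared bound

Let $P_x$ be a real polynomial in the field at the single site $x$. Let $\Pi(p)$ be the Fourier transform of $\langle P_0;P_x\rangle$. We first show that $\Pi(p)\le\Pi(0)$.

Fix $p_2$ and $p_3$. Let $A$ be the corresponding Fourier mode of $P-\langle P\rangle$ on a slice of constant $x_1$. The transfer matrix $\mathcal T$ between slices is a positive operator. If there are $\mathcal N$ slices, the correlator of $A$ at a separation of $j$ slices is proportional to

$$
\operatorname{Tr}\big(\mathcal T^{\mathcal N-j}A^\dagger\mathcal T^jA\big)\ge0 .
$$

The Fourier transform of a nonnegative sequence is largest at zero, so $\Pi(p_1,p_2,p_3)\le\Pi(0,p_2,p_3)$. Repeating this in the other two directions proves the claim.

Now let $\beta=1/\hat G(0)$, and choose

$$
P=(r_b-\beta)\phi+u\phi^3-h=\mathcal E-(-\nabla^2+\beta)\phi,\qquad \mathcal E=\frac{\delta\mathcal S}{\delta\phi}.
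$$

Integration by parts shows that $\langle\mathcal E;\phi\rangle$ has Fourier transform $1$. It also shows that $\langle\mathcal E;\mathcal E\rangle$ has Fourier transform $\hat p^2+r_b+3u\langle\phi^2\rangle$. Therefore

$$
0\ge\Pi(p)-\Pi(0)=(\hat p^2+\beta)^2\,\hat G(p)-(\hat p^2+\beta),
$$

which is the upper bound in Eq. (2.4). The lower bound holds because $\hat G(p)$ is a variance.

## References

[1] E. Braaten and A. Nieto, Phys. Rev. D 51 (1995) 6990; K. Kajantie, M. Laine, K. Rummukainen and M. Shaposhnikov, Nucl. Phys. B 458 (1996) 90.

[2] O. Gould, *Real scalar phase transitions: a nonperturbative analysis*, JHEP 04 (2021) 057, arXiv:2101.05528.

[3] X. Sun, Phys. Rev. E 67 (2003) 066702.

[4] C. Bagnuls, C. Bervillier, D. Meiron and B. Nickel, Phys. Rev. B 35 (1987) 3585; R. Guida and J. Zinn-Justin, Nucl. Phys. B 489 (1997) 626.

[5] A. Pelissetto and E. Vicari, arXiv:1508.00989; G. Sberveglieri, M. Serone and G. Spada, arXiv:2010.09737; *Lattice corrections and the determination of critical couplings in two- and three-dimensional $\phi^4$ theories*, arXiv:2612.50183.

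[6] A. Ekstedt, P. Schicho and T. Tenkanen, arXiv:2405.18349; O. Gould, A. Kormu and D. Weir, arXiv:2404.01876.

[7] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. 50 (1976) 79.

[8] A. Chandra, T. Gunaratnam and H. Weber, *Phase transitions for $\phi^4_3$*, arXiv:2006.15933.

[9] D. Brydges, J. Fröhlich and A. Sokal, Commun. Math. Phys. 91 (1983) 117 and 141.

[10] R. Bauerschmidt and B. Dagallier, arXiv:2202.02295; J. Peroni and H. Weber, arXiv:2612.37339.

[11] Z. Qiu, *Upper and lower bounds for the critical point of the three-dimensional Ising model*, arXiv:2611.31872.

[12] K. Farakos, K. Kajantie, K. Rummukainen and M. Shaposhnikov, Nucl. Phys. B 442 (1995) 317; M. Laine, Nucl. Phys. B 451 (1995) 484.

[13] B. Simon and R. Griffiths, Commun. Math. Phys. 33 (1973) 145; R. Ellis, J. Monroe and C. Newman, Commun. Math. Phys. 46 (1976) 167.

[14] D. Brydges, J. Fröhlich and T. Spencer, Commun. Math. Phys. 83 (1982) 123; E. Dynkin, J. Funct. Anal. 50 (1983) 167.

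[15] M. Aizenman and R. Graham, Nucl. Phys. B 225 (1983) 261.

[16] M. Aizenman, D. Barsky and R. Fernández, J. Stat. Phys. 47 (1987) 343.
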